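\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Finite rank perturbations without eigenvalues\\ beyond the diagonal case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a bounded Hilbert space operator with perfect spectrum, such that $A$ and $A^*$ have countably many eigenvalues, all geometrically simple. We prove that an arbitrarily small perturbation of rank at most two removes all these eigenvalues without changing the spectrum, and that rank one is not always enough. We also treat higher multiplicities, and we find the optimal rank for every normal operator. This extends a theorem of Klaja on diagonal operators.
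\end{abstract}

\section{Introduction}

Throughout, $H$ is a separable complex Hilbert space of infinite dimension, and $u\otimes v$ is the operator $x\mapsto\ps{x}{v}u$. We write $\sigma_p(A)$ for the set of eigenvalues of an operator $A$, and we put
$$
\mult(A)=\sup_{z\in\C}\dim\ker(A-z).
$$
A closed set is \emph{perfect} if none of its points is isolated. Finite sets count as countable.

Stampfli \cite{Sta84} discovered that a rank one perturbation can destroy all the eigenvalues of a diagonal operator, and Ionascu \cite{Ion01} asked when this can be done without changing the spectrum. We state the question for a general operator, with a third condition.

\begin{question}\label{Q}
Given an operator $A$, is there an operator $F$ of small rank such that
\begin{enumerate}
\item[(P1)] $\sigma(A+F)=\sigma(A)$,
\item[(P2)] $\sigma_p(A+F)=\emptyset$,
\item[(P3)] $\sigma_p((A+F)^*)=\emptyset$?
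\end{enumerate}
\end{question}

Klaja \cite{Kla15} proved that if $A$ is a bounded diagonal operator with perfect spectrum and $\mult(A)=1$, then (P1) and (P2) hold for some arbitrarily small $F$ of rank one. He also obtained (P2) for unbounded diagonal operators, and he left (P3) open. Operators satisfying both (P2) and (P3) are the difficult ones in the search for invariant subspaces of perturbed normal operators; see \cite{GG24} and the recent preprint \cite{GJWZ26}.

To our knowledge, Klaja's theorem has remained the best answer to Question \ref{Q}. The related works that we know address other problems: perturbations which are merely compact \cite{HTW88}, selfadjoint operators with discrete spectrum \cite{BY13}, and prescribed spectra when $A$ itself may be chosen \cite{Han26}.

If (P2) holds, then $F$ is injective on each eigenspace of $A$, so its rank is at least $\mult(A)$. Likewise (P3) forces the rank to be at least $\mult(A^*)$. Our main result is a converse in which $A$ is neither diagonal nor normal.

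\begin{theorem}\label{ThMain}
Let $A\in\BH$ have perfect spectrum, and let $\sigma_p(A)$ and $\sigma_p(A^*)$ be countable. Let $r,s\ge1$ be integers.
\begin{enumerate}
\item If $\mult(A)\le r$ and $\mult(A^*)\le s$, then some $F$ of rank at most $r+s$ satisfies \textup{(P1)}, \textup{(P2)} and \textup{(P3)}.
\item If $\mult(A)\le r$, then some $F$ of rank at most $r+1$ satisfies \textup{(P1)} and \textup{(P2)}.
\end{enumerate}
In both cases one can take $\|F\|$ arbitrarily small, with $A+F$ a norm limit of operators similar to $A$.
\end{theorem}

In particular, among the operators with perfect spectrum and countable point spectra, (P1)--(P3) can be achieved in finite rank exactly when the multiplicities are bounded. Countability cannot be omitted: by the Fredholm index, every compact perturbation of the backward shift has eigenvalues. Perfectness cannot be omitted either, as the next result shows. It answers Question \ref{Q} completely for normal operators.

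\begin{theorem}\label{ThNormal}
Let $A$ be a normal operator on $H$, bounded or not, and let $r\ge1$. The following are equivalent.
\begin{enumerate}
\item Some $F\in\BH$ of rank at most $r$ satisfies \textup{(P1)} and \textup{(P2)}.
\item The set $\sigma(A)$ is perfect and $\mult(A)\le r$.
\item Arbitrarily small operators $F$ of rank at most $r$ satisfy \textup{(P1)}, \textup{(P2)} and \textup{(P3)}.
\end{enumerate}
\end{theorem}

We also keep the conclusion of Klaja's theorem, with the optimal rank, when the eigenvectors are neither orthogonal nor complete.

\begin{theorem}\label{ThDense}
Let $A\in\BH$ and $r\ge1$. Suppose that $\sigma_p(A)$ is countable and has no isolated point, and that $\mult(A)\le r$. Then arbitrarily small operators $F$ of rank at most $r$ satisfy \textup{(P1)} and \textup{(P2)}.
\end{theorem}

One might hope that the rank in Theorem \ref{ThNormal} is the right one for all operators. This is false.

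\begin{theorem}\label{ThExample}
For each $r\ge1$ there is $A\in\BH$, satisfying the hypotheses of Theorem \ref{ThMain}(1) with $s=r$ and those of Theorem \ref{ThDense}, such that no $F$ of rank at most $r$ satisfies both \textup{(P2)} and \textup{(P3)}.
\end{theorem}

Thus the rank two given by Theorem \ref{ThMain}(1) for simple eigenvalues is optimal, and (P3) cannot be added to Theorem \ref{ThDense}. For higher multiplicities we do not know whether $r+s$ is optimal; see Remark \ref{RemOpen}.

Section 2 reduces the problem to an approximation property, and Section 3 contains the tools used to verify it. In Section 4 we build similarities which change $A$ by an operator of rank at most $r+s$. The four theorems are proved, in order, in Sections 5 to 8.

\section{Some facts about eigenvalues of perturbations}

For a closed densely defined operator $T$ and $h\in H$, put
$$
\K_h(T)=\{(z,x):\ Tx=zx,\ |z|\le\|h\|,\ \|x\|\le1,\ \ps{x}{h}=1\}.
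$$
In the variable $x$ we use the weak topology, which is compact and metrizable on the unit ball.

\begin{lemma}\label{LemUsc}
Let $A$ be closed and densely defined, and let $F_m,F\in\BH$ with $F_m^*\to F^*$ strongly. If $(z_m,x_m)\in\K_h(A+F_m)$, then a subsequence converges to a point of $\K_h(A+F)$. In particular $\K_h(A+F)$ is compact, and the set of $F$ for which it is empty is norm open.
\end{lemma}

\begin{proof}
Along a subsequence, $z_m\to z$ and $x_m\to x$ weakly. Then $F_mx_m\to Fx$ weakly, so $Ax_m\to zx-Fx$ weakly. The graph of $A$ is weakly closed, hence $(A+F)x=zx$. The other conditions pass to the limit.
\end{proof}

Let $\X\subset\BH$, with norm closure $\overline\X$. We call $\X$ \emph{flexible for $A$} if, for every $h\in H$, each element of $\X$ is a norm limit of operators $F\in\overline\X$ with $\K_h(A+F)=\emptyset$. We write $\X^*=\{F^*:F\in\X\}$. The next result is a category argument in the spirit of \cite{Sim95}.

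\begin{proposition}\label{PropBaire}
Let $A$ be closed and densely defined, with $\sigma(A)\setminus\sigma_p(A)$ dense in $\sigma(A)$. Let $\X$ be a set of operators of rank at most $k$, containing $0$, such that $\sigma(A+F)\subset\sigma(A)$ for all $F\in\X$.

If $\X$ is flexible for $A$, then $\overline\X$ contains arbitrarily small operators satisfying \textup{(P1)} and \textup{(P2)}. If moreover $\X^*$ is flexible for $A^*$, they can be chosen to satisfy \textup{(P3)} too. All of them have rank at most $k$.
\end{proposition}

\begin{proof}
The space $\overline\X$ is complete and consists of operators of rank at most $k$. Since it contains $0$, it suffices to show that each property holds on a residual subset.

For a compact set $L\subset\C\setminus\sigma(A)$, the condition $L\cap\sigma(A+F)=\emptyset$ is open and holds on $\X$. Hence $\sigma(A+F)\subset\sigma(A)$ on a residual set. Conversely, if $A-z$ is injective and $A+F-z$ is invertible, then $A-z$ is invertible by the Fredholm alternative. So $\sigma(A+F)$ contains $\sigma(A)\setminus\sigma_p(A)$, and therefore $\sigma(A)$.

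Let $(h_n)$ be dense in $H$. By flexibility and Lemma \ref{LemUsc}, all the sets $\K_{h_n}(A+F)$ are empty for $F$ in a residual set. Such an $F$ satisfies (P2). Indeed, if $(A+F)x=zx$ with $\|x\|=1$, we can choose $n$ with $|\ps{x}{h_n}|\ge\max(1,|z|)$, and then $(z,x/\ps{x}{h_n})\in\K_{h_n}(A+F)$. The same argument applies to the adjoints.
\end{proof}

In each positive result we will therefore choose a family $\X$ for which the spectrum is under control, and then prove that it is flexible.

\section{Preliminaries}

If $w\in H$ and $\varphi$ is a bounded linear functional, $w\varphi$ denotes the operator $x\mapsto\varphi(x)w$. Elements of $\C^k$ are columns, and functionals on $\C^k$ are rows. The symbol $o(1)$ stands for a quantity which tends to $0$ in norm as $m\to\infty$.

The first lemma is a Hilbert space version of Fonf's results on countable boundaries \cite{Fon81}. The auxiliary norm in the proof is borrowed from that theory.

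\begin{lemma}\label{LemFonf}
Let $\mathcal C\subset H$ be weakly compact and a countable union of norm compact sets. Let $M$ be a linear subspace of infinite dimension and let $\delta>0$. Then there is a unit vector $w\in M$ such that $|\ps{x}{w}|<\delta$ for all $x\in\mathcal C$.
\end{lemma}

\begin{proof}
We may write $\mathcal C=\bigcup_{n\ge1}\mathcal C_n$ with $\mathcal C_n$ norm compact and nonempty. Put
$$
p(w)=\max_{x\in\mathcal C}|\ps{x}{w}|,\quad p_n(w)=\max_{x\in\mathcal C_n}|\ps{x}{w}|,\quad q(w)=\sup_n\Big(1+\frac1n\Big)p_n(w).
$$
Suppose that $p(w)\ge\delta\|w\|$ on $M$, hence on $\overline M$. The maximum defining $p$ is attained in some $\mathcal C_n$, so $p(w)<q(w)$ for $w\in\overline M\setminus\{0\}$. The set $Q=\{w\in\overline M:q(w)\le1\}$ is weakly compact and metrizable. The norm is weakly lower semicontinuous on $Q$, so by Baire's theorem it is weakly continuous on $Q$ at some point $w_0$.

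We have $p(w_0)<1$. Choose $\tau>0$ and $\theta<1$ such that $p(w_0+\tau e)\le\theta$ for all unit vectors $e$, and let $(e_m)$ be an orthonormal sequence in $M$. We have $(1+1/n)\theta\le1$ for all but finitely many $n$, and $p_n(e_m)\to0$ for each $n$. Hence $t_m=\max(1,q(w_0+\tau e_m))\to1$. The vectors $(w_0+\tau e_m)/t_m\in Q$ tend weakly to $w_0$, but their norms tend to $(\|w_0\|^2+\tau^2)^{1/2}$. This contradicts the choice of $w_0$.
\end{proof}

\begin{lemma}\label{LemInj}
Let $A\in\BH$ have countable point spectrum, with $\mult(A)\le r$. Let $H_0$ be a finite dimensional subspace, possibly $\{0\}$, and let $V:H\to\C^r$ be bounded and injective on each $H_0\cap\ker(A-\lambda)$. Then there are operators arbitrarily close to $V$, equal to $V$ on $H_0$, which are injective on every eigenspace of $A$.
\end{lemma}

\begin{proof}
Consider the complete affine space of operators equal to $V$ on $H_0$. As $\dim\ker(A-\lambda)\le r$, one of them is injective on $\ker(A-\lambda)$. Injectivity there is the nonvanishing of some minor, and minors are polynomials on each line. So it holds on a dense open set, and Baire's theorem concludes.
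\end{proof}

Let $T\in\BH$. A finite family of numbers $\beta_j$ and bounded functionals $\varphi_j$ \emph{covers} $\K_h(T)$ if for every $(z,x)\in\K_h(T)$ there is $j$ with
$$
|z-\beta_j|<|\varphi_j(x)|.
$$
By Lemma \ref{LemUsc}, this property survives small norm perturbations of $T$ and of the $\varphi_j$.

\begin{lemma}\label{LemCover}
Let $T\in\BH$ have countable point spectrum, and let $V:H\to\C^k$ be bounded and injective on each eigenspace of $T$. Let $Z\subset\C\setminus\sigma_p(T)$ satisfy $\sigma_p(T)\subset\overline Z$. Given $h\in H$ and $\varepsilon>0$, there are finitely many distinct $\beta_j\in Z$ and nonzero rows $\eta_j$, with $\sum_j\|\eta_j\|\le\varepsilon$, such that $(\beta_j,\eta_jV)_j$ covers $\K_h(T)$.
\end{lemma}

\begin{proof}
By compactness, there is $c>0$ such that $\max_i|(Vx)_i|\ge c$ on $\K_h(T)$. Enumerate $\sigma_p(T)\times\{1,\dots,k\}$ as $(\lambda_j,i_j)_{j\ge1}$. Let $\eta_j$ be $2^{-j}\varepsilon$ times the $i_j$-th coordinate functional, and choose distinct $\beta_j\in Z$ with $|\lambda_j-\beta_j|<c\,2^{-j}\varepsilon$. The open sets $\{(z,x):|z-\beta_j|<|\eta_jVx|\}$ cover $\K_h(T)$, and finitely many of them suffice.
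\end{proof}

The next proposition uses a cover to empty $\K_h(T)$. The perturbation adds a large component to each eigenvector, and Lemma \ref{LemFonf} prevents this component from being cancelled.

\begin{proposition}\label{PropKill}
Let $T\in\BH$ have countable point spectrum and finite dimensional eigenspaces. Suppose that $(\beta_j,\varphi_j)_{j=1}^n$ covers $\K_h(T)$, with $\beta_j\notin\sigma_p(T)$. Let $M_{m,j}$ be infinite dimensional linear subspaces such that $\|(T-\beta_j)|_{M_{m,j}}\|\to0$ as $m\to\infty$. Then there are unit vectors $w_{m,j}\in M_{m,j}$, tending weakly to $0$, such that $\K_h(T_m)=\emptyset$ for large $m$ in each of the following situations.
\begin{enumerate}
\item The $M_{m,j}$ are invariant under $T$, and $T_m=T+\sum_jw_{m,j}\varphi_j$.
\item We have $\varphi_j=y_j(T-\beta_j)$ for bounded functionals $y_j$, and $T_m=G_mTG_m^{-1}$, where $(G_m)$ is any sequence with $G_m=I+\sum_jw_{m,j}y_j+o(1)$.
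\end{enumerate}
In the second situation $G_m$ is invertible for large $m$, and
\begin{equation}\label{EqTm}
T_m=T+\sum_jw_{m,j}\varphi_j+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal C_m$ be the set of eigenvectors $x$ of $T$ with $\|x\|\le m$ and $|\ps{x}{h}|\ge1/2$. It is weakly compact, and it meets each of the countably many eigenspaces in a norm compact set. By Lemma \ref{LemFonf}, we can choose successively unit vectors $w_{m,j}\in M_{m,j}$, $j=1,\dots,n$, which are pairwise orthogonal and satisfy $|\ps{x}{w_{m,j}}|<1/m$ on $\mathcal C_m$. Since $(T-\beta_j)w_{m,j}\to0$ and $T-\beta_j$ is injective, $w_{m,j}\to0$ weakly.

In situation (2), we have $y_i(w_{m,j})\to0$. So $G_m$ is eventually invertible, with $G_m^{-1}=I-\sum_jw_{m,j}y_j+o(1)$. Moreover
$$
G_mT-TG_m=\sum_j\big(w_{m,j}y_j(T-\beta_j)-(T-\beta_j)w_{m,j}y_j\big)+o(1)=\sum_jw_{m,j}\varphi_j+o(1),
$$
and $\varphi_jG_m^{-1}=\varphi_j+o(1)$. This gives \eqref{EqTm}. Thus $T_m^*\to T^*$ strongly in both situations.

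Suppose that $(z_m,x_m)\in\K_h(T_m)$ for infinitely many $m$. By Lemma \ref{LemUsc}, along a subsequence $(z_m,x_m)\to(z,x)\in\K_h(T)$. Put $c_j=\varphi_j(x)/(z-\beta_j)$. We claim that there are $\tilde x_m\in\ker(T-z_m)$ with
\begin{equation}\label{EqSplit}
x_m=\tilde x_m+\sum_jc_jw_{m,j}+o(1).
\end{equation}
In situation (2), take $\tilde x_m=G_m^{-1}x_m$ and note that $y_j(x_m)\to y_j(x)=c_j$. In situation (1), the restriction of $T-z_m$ to $\overline{M_{m,j}}$ is $(\beta_j-z)I+o(1)$. So for large $m$ there is $g_{m,j}=w_{m,j}/(\beta_j-z)+o(1)$ with $(T-z_m)g_{m,j}=w_{m,j}$, and we take $\tilde x_m=x_m+\sum_j\varphi_j(x_m)g_{m,j}$.

By \eqref{EqSplit}, the $\tilde x_m$ are bounded and $\ps{\tilde x_m}{h}\to1$. Hence $\tilde x_m\in\mathcal C_m$ for large $m$, and $\ps{x_m}{w_{m,j}}\to c_j$. As $\|x_m\|\le1$, we get $|c_j|\le1$ for all $j$. This contradicts the covering property.
\end{proof}

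\section{Similarities which are perturbations of bounded rank}

In this section $A\in\BH$ and $r,s\ge1$ are fixed, and $k=r+s$. Let $Z$ be the set of $\beta\in\sigma(A)$ such that $A-\beta$ is injective with dense range.

Let $\Phi(z)=\sum\Phi_iz^i$ and $\Psi(z)=\sum\Psi_iz^i$ be matrix polynomials of sizes $s\times k$ and $k\times r$. We call the pair $(\Phi,\Psi)$ \emph{admissible} if $\Phi(z)\Psi(z)=0$ for all $z$, and if $\Phi(z)$ has rank $s$ and $\Psi(z)$ has rank $r$ for all $z\in\C$ outside a finite subset of $Z$. The constant pair $\Phi=(I_s\ \ 0)$, $\Psi=\binom{0}{I_r}$ is an example.

Given bounded operators $B:\C^s\to H$ and $C:H\to\C^r$, and a polynomial $G(z,\zeta)=\sum G_{il}z^i\zeta^l$ with $s\times r$ matrix coefficients, put $[G]_{B,C}=\sum A^iBG_{il}CA^l$. To the \emph{data} $(\Phi,\Psi,B,C)$, with $(\Phi,\Psi)$ admissible, we attach
$$
R=\left[\frac{\Phi(z)\Psi(\zeta)}{\zeta-z}\right]_{B,C},\qquad U=\sum_iA^iB\Phi_i,\qquad W=\sum_i\Psi_iCA^i.
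$$
The quotient is a polynomial because $\Phi\Psi=0$. The operator $R$ has finite rank, and $RA-AR=UW$. If $S=I+R$ is invertible, it follows that
\begin{equation}\label{EqSim}
SAS^{-1}=A+UV,\qquad\text{where } V=WS^{-1}:H\to\C^k.
\end{equation}
Let $\RR$ be the set of all operators $R$ obtained from such data. The construction is compatible with adjoints. For $A^*$, with $r$ and $s$ exchanged, the data $(\Psi(\bar z)^*,-\Phi(\bar z)^*,C^*,B^*)$ produce $R^*,W^*,-U^*$ in place of $R,U,W$.

The following proposition shows that $\RR$ is rich enough for Proposition \ref{PropKill}. The factors $z-\beta\pm t\Theta$ in its proof are modelled on the dressing factors of integrable systems \cite{ZS79}.

\begin{proposition}\label{PropDress}
Let $(\Phi,\Psi,B,C)$ be data. Let $\beta_1,\dots,\beta_n\in Z$ be distinct points at which $\Phi$ and $\Psi$ are nonzero, and put $q(z)=\prod_j(z-\beta_j)$. Suppose that $B=q(A)B'$ and $C=C'q(A)$ for some bounded $B'$ and $C'$. Then there are bounded operators $X_j$, $Y_j$ with
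$$
(A-\beta_j)X_j=U,\qquad Y_j(A-\beta_j)=W,
$$
and the following holds for all unit vectors $w_{m,j}$, rows $\eta_j$ and columns $\xi_j$.
\begin{enumerate}
\item If $(A-\beta_j)w_{m,j}\to0$ for all $j$, then $\dist\big(R+\sum_jw_{m,j}\eta_jY_j,\RR\big)\to0$.
\item If $(A-\beta_j)^*w_{m,j}\to0$ for all $j$, then $\dist\big(R+\sum_j(X_j\xi_j)\otimes w_{m,j},\RR\big)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q_j(z)=q(z)/(z-\beta_j)$ and
$$
X_j=\sum_iq_j(A)A^iB'\Phi_i,\qquad Y_j=\sum_i\Psi_iC'A^iq_j(A).
$$
Assertion (2) is assertion (1) for $A^*$, so we only prove (1). The distance in (1) is a Lipschitz function of the $\eta_j$, uniformly in $m$, so it suffices to treat a dense set of rows. As $k\ge2$, we may thus assume that some row of $\Phi(\beta_j)$ is not a multiple of $\eta_j$. Then there are a column $\xi_j\in\C^k$ and a row $\gamma_j$ of length $s$ such that
$$
\eta_j\xi_j=0,\qquad q_j(\beta_j)\,\gamma_j\Phi(\beta_j)\xi_j=1.
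$$
The matrices $\Theta_j=\xi_j\eta_j$ satisfy $\Theta_j^2=0$. Define
\begin{align*}
P_t(z)&=(z-\beta_1+t\Theta_1)\cdots(z-\beta_n+t\Theta_n),\\
Q_t(z)&=(z-\beta_n-t\Theta_n)\cdots(z-\beta_1-t\Theta_1).
\end{align*}
Then $P_t(z)Q_t(z)=q(z)^2I$, so $(\Phi P_t,Q_t\Psi)$ is admissible. The polynomial $P_t(z)Q_t(\zeta)-q(z)q(\zeta)I$ is divisible by $t(\zeta-z)$, and its coefficient of $t$ is $(\zeta-z)\sum_jq_j(z)q_j(\zeta)\Theta_j$. Therefore
\begin{multline}\label{EqExp}
\frac{\Phi(z)P_t(z)Q_t(\zeta)\Psi(\zeta)}{\zeta-z}
=q(z)q(\zeta)\frac{\Phi(z)\Psi(\zeta)}{\zeta-z}\\
+t\sum_jq_j(z)q_j(\zeta)\Phi(z)\xi_j\eta_j\Psi(\zeta)+t^2G_t(z,\zeta),
\end{multline}
where $G_t$ is a polynomial in $t,z,\zeta$.

Choose $t_m>0$ with $t_m\to0$ and $t_m^{-1}(A-\beta_j)w_{m,j}\to0$ for all $j$. Put
$$
B_m=B'+t_m^{-1}\sum_lw_{m,l}\gamma_l,
$$
and let $R_m\in\RR$ come from the data $(\Phi P_{t_m},Q_{t_m}\Psi,B_m,C')$. We apply $[\,\cdot\,]_{B_m,C'}$ to the three terms on the right of \eqref{EqExp}, with $t=t_m$.

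The first term gives $R+o(1)$, because $q(A)B_m\to B$. The third is $O(t_m)$, because $\|B_m\|=O(1/t_m)$. The second gives
$$
\sum_j\Big(\sum_iq_j(A)A^i(t_mB_m)\Phi_i\xi_j\Big)\eta_jY_j.
$$
Here $t_mB_m=\sum_lw_{m,l}\gamma_l+o(1)$ and $q_j(A)A^iw_{m,l}=q_j(\beta_l)\beta_l^iw_{m,l}+o(1)$. Since $q_j(\beta_l)=0$ for $l\ne j$, the vector in parentheses is $w_{m,j}+o(1)$. Hence $R_m=R+\sum_jw_{m,j}\eta_jY_j+o(1)$.
\end{proof}

\section{Proof of the main Theorem}

\begin{proof}[Proof of Theorem \ref{ThMain}]
We keep the notation of Section 4, with $s=1$ for assertion (2). The set $\sigma(A)\setminus Z$ is countable, and every nonempty relatively open subset of a perfect set is uncountable. So $Z$ remains dense in $\sigma(A)$ after the removal of any finite set. Put
$$
\X=\{SAS^{-1}-A:\ S\in I+\RR,\ S\text{ invertible}\}.
$$
By \eqref{EqSim}, the elements of $\X$ have rank at most $r+s$. They preserve the spectrum, and $0\in\X$. By Proposition \ref{PropBaire}, only flexibility remains to be proved.

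Fix $h\in H$, $\varepsilon>0$, and $T=SAS^{-1}=A+UV$ coming from data $(\Phi,\Psi,B,C)$. The operators $S,T,U,V$ depend continuously on $B$ and $C$, so we are free to perturb $B$ and $C$ slightly.

\medskip\noindent
\emph{If $\mult(A)\le r$, then $\X$ is flexible for $A$.}
By Lemma \ref{LemInj}, we may assume that $C$ is injective on each eigenspace of $A$. If $Ae=\lambda e$ with $e\neq0$, then $VSe=\Psi(\lambda)Ce$, and $\Psi(\lambda)$ is injective because $\lambda\notin Z$. Hence $V$ is injective on each eigenspace of $T$.

Lemma \ref{LemCover} gives distinct points $\beta_j\in Z$, at which $\Phi$ and $\Psi$ are nonzero, and rows $\eta_j$ with $\sum\|\eta_j\|\le\varepsilon$, such that $(\beta_j,\eta_jV)_j$ covers $\K_h(T)$. With $q(z)=\prod(z-\beta_j)$, both $q(A)$ and $q(A)^*$ have dense range. After a further perturbation, small enough to preserve the cover, we may therefore assume that $B=q(A)B'$ and $C=C'q(A)$. With $Y_j$ as in Proposition \ref{PropDress}, the functionals $y_j=\eta_jY_jS^{-1}$ satisfy
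$$
y_j(T-\beta_j)=\eta_jY_j(A-\beta_j)S^{-1}=\eta_jV.
$$

The operator $T-\beta_j$ is injective and not bounded below. So the spectral subspace $M_{m,j}$ of $|T-\beta_j|$ for $[0,1/m]$ has infinite dimension. Let $w_{m,j}$ be given by Proposition \ref{PropKill}. These vectors tend weakly to $0$ and $T-A$ has finite rank, so $(A-\beta_j)w_{m,j}\to0$. By Proposition \ref{PropDress}(1), there are $S_m\in I+\RR$ with
$$
S_mS^{-1}=I+\sum_jw_{m,j}y_j+o(1).
$$
We apply Proposition \ref{PropKill}(2) with $G_m=S_mS^{-1}$. For large $m$, the operator $T_m=S_mAS_m^{-1}$ belongs to $A+\X$, the set $\K_h(T_m)$ is empty, and $\|T_m-T\|\le\varepsilon\|V\|+o(1)$. This proves the claim, and with it assertion (2).

\medskip\noindent
\emph{If $\mult(A^*)\le s$, then $\X^*$ is flexible for $A^*$.}
We may now assume that $B^*$ is injective on each eigenspace of $A^*$. Suppose that $T^*x=\bar\lambda x$, $x\ne0$ and $U^*x=0$. Then $A^*x=\bar\lambda x$, so $\lambda\notin Z$ and $U^*x=\Phi(\lambda)^*B^*x\ne0$, which is absurd. Hence $U^*$ is injective on each eigenspace of $T^*$.

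As above, we obtain distinct $\beta_j\in Z$, at which $\Phi$ and $\Psi$ are nonzero, and columns $\omega_j$ with $\sum\|\omega_j\|\le\varepsilon$, such that $(\bar\beta_j,\ps{\cdot}{U\omega_j})_j$ covers $\K_h(T^*)$. Again we may assume that $B=q(A)B'$ and $C=C'q(A)$. We have
$$
(T-\beta_j)X_j=U(I+VX_j).
$$
The matrix $I+VX_j$ is invertible. Indeed, if it annihilates $\xi$, then $X_j\xi=0$ because $T-\beta_j$ is injective, and so $\xi=-VX_j\xi=0$. Put $x_j=X_j(I+VX_j)^{-1}\omega_j$ and $y_j=\ps{\cdot}{x_j}$. Then $y_j(T^*-\bar\beta_j)=\ps{\cdot}{U\omega_j}$.

Let $w_{m,j}$ be given by Proposition \ref{PropKill} for $T^*$ and the spectral subspaces of $|T^*-\bar\beta_j|$ for $[0,1/m]$. Then $(A-\beta_j)^*w_{m,j}\to0$. By Proposition \ref{PropDress}(2), there are $S_m\in I+\RR$ with $S_m=S-\sum_jx_j\otimes w_{m,j}+o(1)$. Since $S-I$ has finite rank, $(S^*)^{-1}w_{m,j}=w_{m,j}+o(1)$, and so
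$$
(S^*)^{-1}S_m^*=I-\sum_jw_{m,j}y_j+o(1).
$$
For large $m$ this operator is invertible, and its inverse has the form $G_m=I+\sum_jw_{m,j}y_j+o(1)$. The operator $T_m=S_mAS_m^{-1}$ satisfies $T_m^*=G_mT^*G_m^{-1}$. By Proposition \ref{PropKill}(2), $\K_h(T_m^*)$ is empty for large $m$, and $\|T_m-T\|\le\varepsilon\|U\|+o(1)$. This proves the second claim, and assertion (1) follows.
\end{proof}

\section{The normal case}

In this section $A$ is normal, possibly unbounded, with spectral measure $E$ and spectrum $K$. Its point spectrum is countable. A compact subset $L$ of $K$ is \emph{thin} if it is nowhere dense in $K$. It is a \emph{cell} if it is thin, if $E(L)\ne0$, and if it either consists of a single eigenvalue or contains no eigenvalue.

\begin{lemma}\label{LemCell}
Suppose that $K$ is perfect. Then each nonempty relatively open set $G\subset K$ contains a cell disjoint from any given thin set.
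\end{lemma}

\begin{proof}
After shrinking $G$, we may assume that it misses the given thin set. If $G$ contains an eigenvalue, that point is a cell. Otherwise a countable dense subset $D$ of $G$ satisfies $E(D)=0$. By inner regularity, $G\setminus D$ contains a compact set $L$ with $E(L)\ne0$, and $L$ is a cell.
\end{proof}

Two ideas in the next proof come from \cite{Kla15}. One is to place the zeros of a rational function in $K$, which is credited there to W.~Alexandre. The other, going back to \cite{Sta84}, is to keep $u$ out of the range of $A-z$.

\begin{proof}[Proof of Theorem \ref{ThNormal}]
Clearly (3) implies (1). If (1) holds, then $\mult(A)\le r$. If $z$ were isolated in $K$, then $A-z$, and hence $A+F-z$, would be Fredholm of index $0$. Being injective, $A+F-z$ would be invertible, contrary to (P1). So (1) implies (2). From now on we assume (2).

\medskip\noindent
\emph{Reduction to $r=1$.}
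Let $(G_n)$ be a countable base of nonempty open sets of $K$. By Lemma \ref{LemCell}, there are pairwise disjoint cells $L_{n,i}\subset G_n$, $1\le i\le r$. We split $H$ into orthogonal reducing subspaces $H_1,\dots,H_r$ as follows. If $L_{n,i}$ contains no eigenvalue, then $E(L_{n,i})H$ goes to $H_i$. The rest of the continuous subspace of $A$ goes to $H_1$. For each eigenvalue $\lambda$, the vectors of an orthonormal basis of $\ker(A-\lambda)$ go to different $H_i$, and $H_i$ receives one of them if $L_{n,i}=\{\lambda\}$.

Each restriction $A|_{H_i}$ has simple eigenvalues. Its spectrum meets every $G_n$, so it equals $K$. Taking a direct sum of perturbations, we may therefore assume that $r=1$.

\medskip\noindent
\emph{The family $\X$.}
Let $e_\lambda$ be a unit eigenvector for the eigenvalue $\lambda$. We consider the operators $u\otimes v$ with
$$
u=\sum_{\lambda\in\Lambda}u_\lambda e_\lambda+u',\qquad v=\sum_{\lambda\in\Lambda}v_\lambda e_\lambda+v'.
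$$
Here $\Lambda$ is a finite set of eigenvalues, $u'\in E(L)H$ and $v'\in E(L')H$, where $L$ and $L'$ are disjoint thin sets containing no eigenvalue. Let $\X$ consist of those for which all the zeros of the rational function
$$
f(z)=1+\sum_{\lambda\in\Lambda}\frac{u_\lambda\overline{v_\lambda}}{\lambda-z}
$$
lie in $K$. Then $0\in\X$, and $\X^*$ is the analogous family for $A^*$.

Suppose that $(A-z)x=-\ps{x}{v}u$ with $z\notin\Lambda$. Applying $E(L')$ gives $E(L')x=0$, and we have $\ps{x}{e_\lambda}=-\ps{x}{v}u_\lambda/(\lambda-z)$ for $\lambda\in\Lambda$. Hence
\begin{equation}\label{EqZero}
f(z)\ps{x}{v}=0.
\end{equation}
For $z\notin K$ this shows that $A+u\otimes v-z$ is injective, hence invertible. By Proposition \ref{PropBaire} and by symmetry, it remains to prove that $\X$ is flexible for $A$.

\medskip\noindent
\emph{Flexibility.}
Fix $u\otimes v\in\X$ and $h\in H$. Enlarge $\Lambda$ so that it contains the finitely many $\lambda$ with $|\ps{e_\lambda}{h}|\ge1$. Write $f=P/Q$ with $Q(z)=\prod_{\lambda\in\Lambda}(z-\lambda)$. Then $P$ is monic, its roots lie in $K$, and $u_\lambda\overline{v_\lambda}=-P(\lambda)/Q'(\lambda)$. Move the roots of $P$ slightly into the dense subset $K\setminus\sigma_p(A)$ of $K$. The map $(a,b)\mapsto a\bar b$ is open on $\C^2$, so this can be realized by a small change of the $u_\lambda$ and $v_\lambda$. We may thus assume that $u_\lambda v_\lambda\ne0$ on $\Lambda$, and that the distinct zeros $\mu_1,\dots,\mu_n$ of $f$ are not eigenvalues of $A$.

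Let $(z,x)\in\K_h(A+u\otimes v)$. If $\ps{x}{v}=0$, then $x$ is a multiple of $e_z$ and $|\ps{e_z}{h}|\ge1$. This gives $z\in\Lambda$ and $v_z=0$, which is excluded. So $\ps{x}{v}\ne0$. If $z\in\Lambda$, then $0=\ps{(A-z)x}{e_z}=-\ps{x}{v}u_z$, which is also excluded. By \eqref{EqZero}, $z$ is one of the $\mu_j$.

For each $m$, choose pairwise disjoint cells $L_{m,j}\subset\{t:|t-\mu_j|<1/m\}$ which miss $\Lambda\cup L\cup L'$, and unit vectors $w_{m,j}\in E(L_{m,j})H$. As $E(\{\mu_j\})=0$, these vectors tend weakly to $0$. For $\varepsilon>0$ put $u_m=u+\varepsilon\sum_jw_{m,j}$. Then $u_m\otimes v\in\X$, with the same function $f$.

Suppose that $(z_m,x_m)\in\K_h(A+u_m\otimes v)$ for infinitely many $m$. By Lemma \ref{LemUsc}, a subsequence converges to some $(\mu_j,x)$ with $\ps{x}{v}\ne0$. But
$$
\varepsilon|\ps{x_m}{v}|=|\ps{(A-z_m)x_m}{w_{m,j}}|\le\frac1m+|z_m-\mu_j|\longrightarrow0,
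$$
a contradiction. So $\K_h(A+u_m\otimes v)$ is empty for large $m$. Finally, $\|u_m-u\|=\varepsilon\sqrt n$ is as small as we wish.
\end{proof}

\section{Point spectra without isolated points}

\begin{proof}[Proof of Theorem \ref{ThDense}]
Put $\Lambda=\sigma_p(A)$, which we may assume nonempty, and in this proof let $Z=\overline\Lambda\setminus\Lambda$. The set $\overline\Lambda$ is perfect, so each of its points is an accumulation point of $Z$.

Let $\X$ be the set of operators $UV$, with $U:\C^r\to H$ and $V:H\to\C^r$ bounded, having the following property. The range of $U$ lies in a subspace $H_0$ spanned by finitely many eigenvectors of $A$, and $T=A+UV$ satisfies $\sigma(T|_{H_0})\subset Z$. Taking $H_0=\{0\}$ shows that $0\in\X$.

If $z\notin\Lambda$, then $A-z$ is injective and maps $H_0$ onto $H_0$, so $\ker(T-z)\subset H_0$. Hence $\sigma_p(T)\subset\Lambda\cup\sigma(T|_{H_0})$, and $\sigma(T)\subset\sigma(A)$ by the Fredholm alternative. Also $\mult(T)\le2r$. By Proposition \ref{PropBaire}, it suffices to prove that $\X$ is flexible. Fix $UV\in\X$, $h\in H$ and $\varepsilon>0$.

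\medskip\noindent
\emph{Step 1: a cover.}
The operators $A$ and $T$ agree on $\ker V$. As $\sigma(T|_{H_0})$ misses $\Lambda$, the operator $V$ is injective on each $H_0\cap\ker(A-\lambda)$. By Lemma \ref{LemInj}, we may assume that $V$ is injective on every eigenspace of $A$, and hence of $T$. Lemma \ref{LemCover} gives distinct $\beta_j\in Z\setminus\sigma(T|_{H_0})$ and nonzero rows $\eta_j$, with $\sum\|\eta_j\|\le\varepsilon$, such that $(\beta_j,\eta_jV)_j$ covers $\K_h(T)$.

\medskip\noindent
\emph{Step 2: invariant subspaces in $\ker V$.}
Choose pairwise distinct $a_{j,l}\in\Lambda\setminus\sigma(A|_{H_0})$ with $a_{j,l}\to\beta_j$ as $l\to\infty$, and corresponding unit eigenvectors $e_{j,l}$ of $A$. They tend weakly to $0$, since $\beta_j\notin\Lambda$. Let $0<\delta<1$. Passing to subsequences and using the Gram--Schmidt process, we find an orthonormal family $(f_{j,l})$ in $H_0^\perp\cap\ker V$ with $\sum\|e_{j,l}-f_{j,l}\|<\delta$. The operator
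$$
J=I+\sum_{j,l}(e_{j,l}-f_{j,l})\otimes f_{j,l}
$$
satisfies $\|J-I\|<\delta$, fixes $H_0$ pointwise, and maps $f_{j,l}$ to $e_{j,l}$.

Replace $V$ by $VJ^{-1}$. This does not change $T|_{H_0}$, and it preserves the cover if $\delta$ is small. Now $Ve_{j,l}=0$ and $Te_{j,l}=a_{j,l}e_{j,l}$. So the linear span $M_{m,j}$ of $\{e_{j,l}:l\ge m\}$ is invariant under $T$, and
$$
\|(T-\beta_j)|_{M_{m,j}}\|\le\|J\|\,\|J^{-1}\|\sup_{l\ge m}|a_{j,l}-\beta_j|\longrightarrow0.
$$
By Proposition \ref{PropKill}(1), for some $m$ there are unit vectors $w_j\in M_{m,j}$ such that $U'=U+\sum_jw_j\eta_j$ satisfies $\K_h(A+U'V)=\emptyset$. Moreover $\|U'-U\|\le\varepsilon$.

\medskip\noindent
\emph{Step 3: $U'V$ belongs to $\overline\X$.}
Let $H_1$ be spanned by the finitely many $e_{j,l}$ which have a nonzero coefficient in some $w_j$, and put $H'=H_0\dotplus H_1$. The operator $T'=(A+U'V)|_{H'}$ equals $A$ on $H_1$ and induces $T|_{H_0}$ on $H'/H_1$. So its eigenvalues are those of $T|_{H_0}$, which lie in $Z$, together with finitely many simple eigenvalues $a_{j,l}$. We move the latter into $Z$ one at a time, by Brauer's device \cite{Bra52}.

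Let $a=a_{j,l}$ be one of them, and let $y\ne0$ be a functional on $H'$ with $yT'=ay$. Suppose that $yU'=0$. Then $yA=ay$ on $H'$, so $y$ vanishes on $H_0$ and on all the basis vectors of $H_1$ except $e_{j,l}$. This gives $yU'=y(w_j)\eta_j\ne0$, a contradiction. Hence there is a column $\xi$ with $yU'\xi=1$.

Extend $y$ to $H$ and replace $V$ by $V+\tau\xi y$. Then $T'$ is unchanged on its invariant hyperplane $\ker y$, while the eigenvalue $a$ becomes $a+\tau$. We can take $\tau$ arbitrarily small with $a+\tau\in Z$. This argument does not depend on $V$, so it can be repeated for the remaining $a_{j,l}$. We obtain elements of $\X$ arbitrarily close to $U'V$.
\end{proof}

\section{An operator which needs one more rank}

\begin{proof}[Proof of Theorem \ref{ThExample}]
Let $\nu$ be a purely atomic probability measure with support $[1,2]$. For $n\ge1$ put $a_n=4^{-n^2}$, and let $\nu_n$ be the image of $\nu$ under $t\mapsto a_nt$. The probability measure $\mu=\sum_n2^{-n}\nu_n$ is supported by the perfect set $K=\{0\}\cup\bigcup_n[a_n,2a_n]$. On $\C\oplus L^2(\mu)\oplus\C$ define
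$$
A_0(\alpha,f,\gamma)=\Big(\int f\,d\mu,\ tf(t)+\gamma,\ 0\Big).
$$
This operator is triangular, so $\sigma(A_0)\subset K$. Its nonzero eigenvalues are the atoms of $\mu$, and they are simple. As $1/t\notin L^2(\mu)$, its kernel is spanned by $e=(1,0,0)$. Exchanging the first and last coordinates turns $A_0$ into $A_0^*$, whose kernel is therefore spanned by $e_*=(0,0,1)$. Thus $\sigma(A_0)=K$, and the direct sum $A$ of $r$ copies of $A_0$ satisfies the required hypotheses.

For $z\notin K$, solving the triangular system gives
$$
\ps{(A_0-z)^{-1}(\alpha,f,\gamma)}{(\alpha',f',\gamma')}
=-\frac{\alpha\overline{\alpha'}+\gamma\overline{\gamma'}}{z}
+\int\frac{(f+\gamma/z)(\overline{f'}+\overline{\alpha'}/z)}{t-z}\,d\mu(t).
$$
Let $z=a_n\zeta$, with $\zeta$ in a fixed compact subset of $\Omega=\C\setminus(\{0\}\cup[1,2])$. For large $n$ we have $\dist(z,K)\ge ca_n$, with $c>0$ independent of $n$ and $\zeta$. Hence, in operator norm,
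$$
(A_0-z)^{-1}=\frac1{z^2}\Big(\int\frac{d\mu(t)}{t-z}\Big)\,e\otimes e_*+O(a_n^{-2}).
$$
Moreover
$$
2^na_n\int\frac{d\mu(t)}{t-z}=\sum_{l\ge1}2^{n-l}\int\frac{d\nu(t)}{(a_l/a_n)t-\zeta}.
$$
The terms with $l<n$ add up to $O(2^na_n/a_{n-1})$, which tends to $0$. The sum of the terms with $l>n$ tends to $-1/\zeta$. Since $2^na_n\to0$, we conclude that
$$
2^na_n^3(A-a_n\zeta)^{-1}\longrightarrow g(\zeta)P,\qquad g(\zeta)=\frac1{\zeta^2}\Big(\int\frac{d\nu(t)}{t-\zeta}-\frac1\zeta\Big),
$$
locally uniformly on $\Omega$. Here $P$ is a partial isometry from $\ker A^*$ onto $\ker A$. On $(0,1)$ the function $g$ is negative near $0$, and it is positive near $1$ because $\int(t-1)^{-1}d\nu>1$. So it vanishes at some $\zeta_0\in(0,1)$.

Suppose that $F=UV$, with $U:\C^r\to H$ and $V:H\to\C^r$, satisfies (P2) and (P3). Then $V$ is injective on $\ker A$ and $U^*$ is injective on $\ker A^*$. Both kernels have dimension $r$, so $\det(VPU)\ne0$. Now
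$$
(2^na_n^3)^r\det\big(I+V(A-a_n\zeta)^{-1}U\big)\longrightarrow g(\zeta)^r\det(VPU)
$$
uniformly near $\zeta_0$. By Hurwitz's theorem, for large $n$ the determinant on the left vanishes at some $\zeta_n$ near $\zeta_0$. Then $a_n\zeta_n$ is an eigenvalue of $A+F$, contrary to (P2).
\end{proof}

\begin{remark}\label{RemOpen}
Two questions about the rank remain open. When $r=s$, the least rank which works for all the operators of Theorem \ref{ThMain}(1) lies between $r+1$ and $2r$. It equals $2$ for $r=1$, and we do not know its value for $r\ge2$. In Theorem \ref{ThMain}(2), we do not know whether $r+1$ can always be lowered to $r$, as it can in the cases covered by Theorems \ref{ThNormal} and \ref{ThDense}.
\end{remark}

\begin{thebibliography}{GJWZ26}

\bibitem[Bra52]{Bra52}
A.~Brauer.
Limits for the characteristic roots of a matrix. IV.
{\em Duke Math. J.}, 19:75--91, 1952.

\bibitem[BY13]{BY13}
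A.~D. Baranov and D.~V. Yakubovich.
One-dimensional perturbations of unbounded selfadjoint operators with empty spectrum.
arXiv:1304.5800, 2013.

\bibitem[Fon81]{Fon81}
V.~P. Fonf.
Polyhedral Banach spaces.
{\em Math. Notes}, 30:809--813, 1981.

\bibitem[GG24]{GG24}
E.~A. Gallardo-Guti\'errez and F.~J. Gonz\'alez-Do\~na.
Finite rank perturbations of normal operators: hyperinvariant subspaces and a problem of Pearcy.
arXiv:2401.17060, 2024.

\bibitem[GJWZ26]{GJWZ26}
K.~Guo, C.~Jiang, P.~Wang, and Z.~Zhu.
Invariant subspace problem for trace-class perturbations of subnormal operators.
arXiv:2611.28933, 2026.

\bibitem[Han26]{Han26}
M.~Hansmann.
Prescribed spectral configurations under rank-one perturbations.
arXiv:2610.33630, 2026.

\bibitem[HTW88]{HTW88}
D.~A. Herrero, T.~J. Taylor, and Z.~Y. Wang.
Variation of the point spectrum under compact perturbations.
In {\em Topics in Operator Theory}, Oper. Theory Adv. Appl. 32. Birkh\"auser, 1988.

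\bibitem[Ion01]{Ion01}
E.~J. Ionascu.
Rank-one perturbations of diagonal operators.
{\em Integral Equations Operator Theory}, 39(4):421--440, 2001.

\bibitem[Kla15]{Kla15}
H.~Klaja.
Rank one perturbations of diagonal operators without eigenvalues.
arXiv:1506.06283, 2015.

\bibitem[Sim95]{Sim95}
B.~Simon.
Operators with singular continuous spectrum: I. General operators.
{\em Ann. of Math.}, 141:131--145, 1995.

\bibitem[Sta84]{Sta84}
J.~G. Stampfli.
One-dimensional perturbations of operators.
{\em Pacific J. Math.}, 115(2):481--491, 1984.

\bibitem[ZS79]{ZS79}
V.~E. Zakharov and A.~B. Shabat.
Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II.
{\em Funct. Anal. Appl.}, 13:166--174, 1979.

\end{thebibliography}

\end{document}
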